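\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ot}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{$\SL(n,\C)$-Character Varieties and\\ Subgroups of Logarithmic Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X_r$ be the $\SL(n,\C)$-character variety of the free group $\F_r$. We prove that for every completely reducible representation of degree $n$, some free factor of rank at most $1250\log_2 n$ spans the same matrix algebra as $\F_r$. We then deduce that the traces of primitive elements, which form a single $\ot(\F_r)$-orbit of functions, separate the points of $\X_r$ when $r>1250\log_2(2n)$. They fail to do so when $2\leq r\leq\log_2 n$. Finally, we show that a function on any group is an $\SL(n,\C)$-character provided that it is one on each subgroup with $\lceil 2\log_2 n\rceil+2$ generators. All three bounds are optimal up to a constant factor.
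\end{abstract}

\chapter{Introduction}

Our aim is to show that the points of the character variety
$$\X_r=\SL(n,\C)^{\times r}/\!\!/\SL(n,\C)$$
of a free group of any rank $r$ are governed by subgroups of rank $O(\log n)$. For $n\geq 2$ we prove the following.
\begin{enumerate}
\item An irreducible representation of $\F_r$ of degree $n$, over any algebraically closed field, remains irreducible on a free factor of rank at most $1250\log_2 n$. More generally, in a completely reducible representation such a factor spans the same algebra as $\F_r$ (Theorem \ref{main}).
\item If $r>1250\log_2(2n)$, then a point of $\X_r$ is determined by the traces of the primitive elements, that is, by the $\ot(\F_r)$-orbit of one trace function (Theorem \ref{coordinates}).
\item The characters of degree $n$ of an arbitrary group are cut out by the trace relations of the free group of rank $\lceil 2\log_2 n\rceil+2$ (Theorem \ref{local} and Corollary \ref{equations}).
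\end{enumerate}
In each case the logarithm is the true order of growth (Propositions \ref{sharp1} and \ref{sharp2}).

Traces generate $\C[\X_r]$ by \cite{P,R}. For $n=3$ and $r=2$, Lawton \cite{L1} used outer automorphisms to organize the generators and the defining relation, and proposed such symmetries as a way to reach higher rank. Minimal generators for $n=3$ and all $r$ are given in \cite{L2}. For $n=2$, Luo \cite{Lu1} proved that a function on a group is a character if it is one on each two-generator subgroup. He also showed that an irreducible surface group representation remains irreducible on a subsurface of bounded complexity, and in \cite{Lu2} he asked whether reconstruction from small subsurfaces extends to $\GL(n,\C)$. Statements 3 and 1 give the group-theoretic forms of his two theorems in every degree. The theory of pseudo-characters \cite{T} gives statement 3 with $n+1$ generators, and a dimension count gives statement 1 with rank $n^2$.

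Stronger conclusions are known for special representations. Hitchin representations in genus at least three are determined by the traces of simple closed curves \cite{BCL}. A Zariski dense representation of $\F_r$ into a connected simple group remains Zariski dense on a proper free factor when $r$ is large \cite{CDM,CV}, and the bound in \cite{CV} is polynomial in the rank of the group. For compact groups see the recent paper \cite{N}, and for a survey see \cite{Ge}. We make no assumption on the image.

The main difficulty is that the restriction of an irreducible representation to a subgroup need not be completely reducible, so progress cannot be measured by its commutant. We overcome this with Theorem \ref{almost}, which says that a subspace moved little by primitive elements lies near a submodule. If instead \emph{every} group element moves the subspace little, this is a known principle \cite{W,KP}, related to \cite{BL}. Our proof uses the Bruhat--Tits midpoint inequality \cite{BT} to halve the squared displacement each time one free generator is spent.

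Our results concern the points of $\X_r$. We do not prove that primitive traces generate the ring $\C[\X_r]$, or that the relations in statement 3 generate the ideal of all relations. We have not optimized the constant $1250$, and for small $n$ the elementary bounds are better.

\section{Character Varieties \& Enveloping Algebras}

Let $K$ be an algebraically closed field and let $\rho:\Gamma\to\GL(n,K)$ be a representation of a group. For a subgroup $H\leq\Gamma$, the \emph{enveloping algebra} $A_\rho(H)$ is the linear span of $\rho(H)$. We call $H$ \emph{full} for $\rho$ if $A_\rho(H)=A_\rho(\Gamma)$.

We use the following standard facts (see Chapter XVII of \cite{La}). If $\rho$ is completely reducible and $V_1,\dots,V_s$ are its pairwise non-isomorphic irreducible constituents, then $A_\rho(\Gamma)\cong\bigoplus_i\End(V_i)$. Hence $H$ is full if and only if the $V_i$ remain irreducible and pairwise non-isomorphic as $H$-modules. When $K=\C$, a completely reducible $\rho$ is determined up to conjugacy by its character $\tr\,\rho$, and the form $\tr(ab)$ is non-degenerate on $A_\rho(\Gamma)$.

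The points of $\X_r$ are the conjugacy classes of completely reducible representations $\F_r\to\SL(n,\C)$. At an irreducible $\rho$ the tangent space is $H^1(\F_r;\mathfrak{sl}(n,\C)_{\mathrm{Ad}\rho})$ (see \cite{Si}). For $w\in\F_r$ we write $t_w\in\C[\X_r]$ for the function $[\rho]\mapsto\tr\,\rho(w)$.

\section{Primitive Elements}

A \emph{free factor} $J$ of $\F_r$ is a subgroup generated by part of a basis, and its \emph{corank} is $r-\mathrm{rank}(J)$. An element is \emph{primitive} if it belongs to a basis. If $J$ is a proper free factor with basis $b_1,\dots,b_j$, put
$$\Pm(J)=\{x\in\F_r\ |\ (b_1,\dots,b_j,x)\text{ extends to a basis of }\F_r\}.$$
This set consists of primitive elements and does not depend on the basis of $J$. For $x\in\Pm(J)$, the subgroup $\langle J,x\rangle$ is a free factor of rank $j+1$.

\begin{lemma}\label{prim}
Let $J$ be a proper free factor, and let $y_1,\dots,y_c$ complete a basis of $J$ to a basis of $\F_r$.
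\begin{enumerate}
\item[(a)] If $x\in\Pm(J)$ and $h,h'\in J$, then $hxh'\in\Pm(J)$.
\item[(b)] Every non-empty product $y_{i_1}\cdots y_{i_l}$ with $i_1<\cdots<i_l$ lies in $\Pm(J)$.
\item[(c)] $\Pm(J)$ generates $\F_r$.
\item[(d)] If $c\geq 2$, $x\in\Pm(J)$ and $y\in\Pm(\langle J,x\rangle)$, then $y$, $yx$, $x^{-1}y$ and $x^{-1}yx$ lie in $\Pm(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying one element of a basis on either side by a word in the others gives a basis. This proves (a) and (b). The set $\Pm(J)$ contains every $y_i$ and the coset $y_1J$, which proves (c). For (d), the four elements lie in $\Pm(\langle J,x\rangle)$ by (a), and this set is contained in $\Pm(J)$ by definition.
\end{proof}

\chapter{Almost Invariant Subspaces}

Let $W$ be a vector space of dimension $M$ over $K$. For subspaces $S,T\subset W$ define
$$\Delta(S,T)=\dim S+\dim T-2\dim(S\cap T).$$
This is a metric, because $\dim S/(S\cap U)\leq\dim S/(S\cap T)+\dim T/(T\cap U)$. It satisfies $|\dim S-\dim T|\leq\Delta(S,T)\leq M$. In order to average subspaces we pass to filtrations.

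\section{Filtrations}

A \emph{filtration} $v$ is a family of subspaces $v^t$, $0<t\leq 1$, of the form
$$v^t=\mathrm{span}\{e_i\ |\ v_i\geq t\},$$
where $e_1,\dots,e_M$ is a basis of $W$ and $v_1,\dots,v_M\in[0,1]$. We say that the basis is \emph{adapted} to $v$ and call the $v_i$ the \emph{weights}. The multiset of weights depends only on $v$. By the Bruhat decomposition, any two filtrations $v,w$ have a common adapted basis. In such a basis,
$$\langle v,w\rangle:=\int_0^1\!\!\int_0^1\dim(v^s\cap w^t)\,ds\,dt=\sum_i v_iw_i.$$
Therefore
$$d(v,w)^2:=\langle v,v\rangle+\langle w,w\rangle-2\langle v,w\rangle=\sum_i(v_i-w_i)^2$$
is independent of the basis and is $\GL(W)$-invariant. We regard a subspace $S$ as the constant filtration $S^t=S$, so that $d(S,T)^2=\Delta(S,T)$.

The next lemma expresses the well-known non-positive curvature of the building of $\GL(W)$. We include a proof.

\begin{lemma}\label{convex}
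Fix a basis adapted to both $v$ and $w$. For $0\leq\lambda\leq1$, let $m_\lambda$ be the filtration with weights $(1-\lambda)v_i+\lambda w_i$ in this basis. Then every filtration $u$ satisfies
\begin{equation}\label{cn}
d(u,m_\lambda)^2\leq(1-\lambda)\,d(u,v)^2+\lambda\, d(u,w)^2-\lambda(1-\lambda)\,d(v,w)^2.
\end{equation}
Moreover, $d$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $U\subset W$ be a subspace. Let $\mathcal{B}$ be the set of subsets $B\subset\{1,\dots,M\}$ such that the coordinate functions indexed by $B$ restrict to a basis of $U^*$. Let $z$ be any filtration adapted to the fixed basis. The space $U\cap z^s$ is cut out of $U$ by the coordinates with $z_i<s$. Hence
$$\dim(U\cap z^s)\leq\#\{i\in B\ |\ z_i\geq s\}\qquad(B\in\mathcal{B}).$$
Equality holds for all $s$ if $B$ is chosen greedily, in order of increasing weight. Thus
$$\int_0^1\dim(U\cap z^s)\,ds=\min_{B\in\mathcal{B}}\sum_{i\in B}z_i,$$
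which is a concave function of the weights. Taking $U=u^t$ and integrating over $t$ gives
$$\langle u,m_\lambda\rangle\geq(1-\lambda)\langle u,v\rangle+\lambda\langle u,w\rangle.$$
Together with the identity
$$\langle m_\lambda,m_\lambda\rangle=(1-\lambda)\langle v,v\rangle+\lambda\langle w,w\rangle-\lambda(1-\lambda)\,d(v,w)^2,$$
this proves \eqref{cn}.

The left side of \eqref{cn} is non-negative, so $d(v,w)^2\leq d(u,v)^2/\lambda+d(u,w)^2/(1-\lambda)$ for $0<\lambda<1$. The infimum of the right side is $(d(u,v)+d(u,w))^2$.
\end{proof}

\section{Midpoints}

Now suppose that $\F_r$ acts linearly on $W$. For a proper free factor $J$ and a filtration $v$, put
$$\delta(J,v)=\max_{x\in\Pm(J)}d(v,xv).$$
The maximum exists because $v$ and $xv$ have the same weights up to order, so only finitely many distances occur.

\begin{lemma}\label{halving}
If $J$ has corank at least $2$, then there are $x\in\Pm(J)$ and a filtration $v'$ such that
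$$d(v,v')=\tfrac12\,\delta(J,v)\qquad\text{and}\qquad\delta(\langle J,x\rangle,v')^2\leq\tfrac12\,\delta(J,v)^2.$$
\end{lemma}

\begin{proof}
Write $\delta=\delta(J,v)$ and choose $x\in\Pm(J)$ with $d(v,xv)=\delta$. Let $v'$ be the midpoint $m_{1/2}$ of $v$ and $xv$, so $d(v,v')=\delta/2$. Let $y\in\Pm(\langle J,x\rangle)$. By Lemma \ref{prim}(d), each of
$$d(v,yv),\quad d(v,yxv),\quad d(xv,yv),\quad d(xv,yxv)$$
is at most $\delta$. So for $u=v$ and for $u=xv$, inequality \eqref{cn} gives
$$d(u,yv')^2=d(y^{-1}u,v')^2\leq\tfrac12 d(u,yv)^2+\tfrac12 d(u,yxv)^2-\tfrac14\delta^2\leq\tfrac34\delta^2.$$
Applying \eqref{cn} once more,
\[d(yv',v')^2\leq\tfrac12 d(yv',v)^2+\tfrac12 d(yv',xv)^2-\tfrac14\delta^2\leq\tfrac12\delta^2.\qedhere\]
\end{proof}

After logarithmically many steps the displacement is smaller than a gap between the weights, and this forces exact invariance.

\begin{theorem}\label{almost}
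Let $W$ be an $\F_r$-module of dimension $M$, and let $J$ be a free factor whose corank $c$ satisfies $2^c\geq72(M+1)^3$. For every subspace $S\subset W$ there are a submodule $I\subset W$ and an element $x\in\Pm(J)$ such that
$$\Delta(S,I)\leq27\,\Delta(S,xS).$$
\end{theorem}

\begin{proof}
Let $\delta=\delta(J,S)$, so that $\delta^2=\max_{x\in\Pm(J)}\Delta(S,xS)\leq M$. Starting from $(J,S)$, apply Lemma \ref{halving} $c-1$ times. We obtain a free factor $J'$ of corank one and a filtration $v$ with
$$d(S,v)\leq\frac{\delta}{2}\sum_{j\geq0}2^{-j/2}\leq\sqrt3\,\delta,\qquad
\delta(J',v)^2\leq\frac{M}{2^{c-1}}<\frac{1}{36(M+1)^2}.$$

The weights of $v$ cut $[\frac13,\frac23]$ into at most $M+1$ intervals. Let $t$ be the center of a longest one. Every weight of $v$ is at distance at least $1/(6(M+1))$ from $t$. Put $I=v^t$.

Let $y\in\Pm(J')$, and take a basis adapted to $v$ and $yv$. The two weights of each basis vector differ by less than $1/(6(M+1))$, so they lie on the same side of $t$. Hence $yI=(yv)^t=v^t=I$. By Lemma \ref{prim}(c), $I$ is a submodule.

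Finally take a basis adapted to $S$ and $v$. Exactly $\Delta(S,I)$ of its vectors belong to one of $S$, $I$ but not to the other. For each of these the two weights differ by at least $\frac13$. Thus $\Delta(S,I)\leq9\,d(S,v)^2\leq27\delta^2$.
\end{proof}

\chapter{Structure of $\X_r$}

\section{Full Free Factors}

We will apply Theorem \ref{almost} to enveloping algebras. The next two lemmas bound their distance from a submodule from below.

\begin{lemma}\label{ideals}
Let $A$ be a full matrix algebra of dimension $N$, and let $S\subset A$ be a subspace of dimension $a$. If $L$ is a left ideal and $R$ is a right ideal, then
$$\Delta(S,L)+\Delta(S,R)\geq\frac{a(N-a)}{N}.$$
\end{lemma}

\begin{proof}
Write $\dim L=\alpha N$, $\dim R=\beta N$ and $a=\sigma N$, and let $e$ denote the left side. The ideal $L$ consists of the matrices that kill a given subspace, and $R$ consists of those with image in a given subspace. So $\dim(L\cap R)=\alpha\beta N$, and
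$$\Delta(L,R)=N\phi(\alpha,\beta),\qquad\text{where }\phi(\alpha,\beta)=\alpha+\beta-2\alpha\beta.$$
On the unit square, $\phi$ is $1$-Lipschitz in each variable. Therefore
\[\frac{2a(N-a)}{N}=N\phi(\sigma,\sigma)\leq\Delta(L,R)+|\dim L-a|+|\dim R-a|\leq2e.\qedhere\]
\end{proof}

\begin{lemma}\label{graded}
Let $W=\bigoplus_l W_l$ be a direct sum of modules, let $S=\bigoplus_l S_l$ for subspaces $S_l\subset W_l$, and let $I\subset W$ be a submodule. There are submodules $I_l\subset W_l$ with $\sum_l\Delta(S_l,I_l)\leq\Delta(S,I)$.
\end{lemma}

\begin{proof}
For a subspace $T\subset W$, let $T_l$ be the projection to $W_l$ of $T\cap(W_1\oplus\cdots\oplus W_l)$. Then $\sum_l\dim T_l=\dim T$, and for $T=S$ we recover the given $S_l$. Each $I_l$ is a submodule, and $(S\cap I)_l\subset S_l\cap I_l$. The inequality follows.
\end{proof}

For the rest of this section, $\rho:\F_r\to\GL(n,K)$ is completely reducible and $n\geq2$. Let $(\rho_i,V_i)$, $1\leq i\leq s$, be its pairwise non-isomorphic irreducible constituents, and put $N_i=(\dim V_i)^2$. For $H\leq\F_r$ define
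$$\Phi(H)=\sum_{i=1}^s\left(\frac{N_i}{\dim A_{\rho_i}(H)}-1\right).$$
Then $\Phi(H)=0$ exactly when every $V_i$ is irreducible under $H$. Otherwise
\begin{equation}\label{range}
n^{-2}<\Phi(H)<n^2.
\end{equation}

\begin{lemma}\label{potential}
If $H$ is a free factor of corank at least $29\log_2n$, then there is $x\in\Pm(H)$ with
$$\Phi(\langle H,x\rangle)\leq\left(1-\tfrac1{432}\right)\Phi(H).$$
\end{lemma}

\begin{proof}
Put $S_i=A_{\rho_i}(H)$, $a_i=\dim S_i$ and $m_i=\lfloor n^2N_i/a_i^2\rfloor$. Since $1\leq a_i\leq N_i\leq n^2$, we have $m_i\geq1$, and so
\begin{equation}\label{weights}
\frac{n^2N_i}{2a_i^2}\leq m_i\leq\frac{n^2N_i}{a_i^2}.
\end{equation}
Let $\F_r$ act on $\End(V_i)\oplus\End(V_i)$ by $g\cdot(a,b)=(\rho_i(g)a,\ b\rho_i(g)^{-1})$. The submodules of the first summand are the left ideals, and those of the second are the right ideals. Set
$$W=\bigoplus_i\big(\End(V_i)\oplus\End(V_i)\big)^{\oplus m_i},\qquad S=\bigoplus_i(S_i\oplus S_i)^{\oplus m_i}.$$
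The dimension of $W$ is $M\leq2n^2\sum_iN_i^2\leq2n^6$. Hence $72(M+1)^3\leq2^{11}n^{18}\leq n^{29}$, and Theorem \ref{almost} applies with $J=H$. Let $I$ and $x$ be the submodule and the element that it provides.

By Lemmas \ref{graded} and \ref{ideals} and inequality \eqref{weights},
\begin{equation}\label{lower}
\Delta(S,I)\geq\sum_im_i\frac{a_i(N_i-a_i)}{N_i}\geq\frac{n^2}{2}\Phi(H).
\end{equation}

Let $a_i'=\dim A_{\rho_i}(\langle H,x\rangle)$ and $\epsilon_i=\min(a_i'-a_i,\ a_i)$. The subspaces $S_i$, $\rho_i(x)S_i$ and $S_i\rho_i(x)^{-1}$ have dimension $a_i$ and lie in $A_{\rho_i}(\langle H,x\rangle)$. So each of the last two is within $\Delta$-distance $2\epsilon_i$ of the first. Hence
\begin{equation}\label{upper}
\Delta(S,xS)\leq4\sum_im_i\epsilon_i\leq4n^2\sum_i\frac{N_i\epsilon_i}{a_i^2}.
\end{equation}

Since $\Delta(S,I)\leq27\Delta(S,xS)$, inequalities \eqref{lower} and \eqref{upper} give $\Phi(H)\leq216\sum_iN_i\epsilon_i/a_i^2$. Using $\epsilon_i\leq a_i$, we conclude that
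\[\Phi(H)-\Phi(\langle H,x\rangle)\geq\sum_i\left(\frac{N_i}{a_i}-\frac{N_i}{a_i+\epsilon_i}\right)\geq\sum_i\frac{N_i\epsilon_i}{2a_i^2}\geq\frac{\Phi(H)}{432}.\qedhere\]
\end{proof}

It remains to tell the constituents apart. Let $\Psi(H)$ be the number of pairs $i<l$ such that $V_i\cong V_l$ as $H$-modules. The next proof uses the random subproducts of \cite{BLS}.

\begin{lemma}\label{pairs}
If $H$ is a proper free factor with $\Phi(H)=0$ and $\Psi(H)>0$, then there is $x\in\Pm(H)$ with $\Psi(\langle H,x\rangle)\leq\frac12\Psi(H)$.
\end{lemma}

\begin{proof}
For each pair counted by $\Psi(H)$, choose an $H$-isomorphism $\theta:V_i\to V_l$. It is unique up to a scalar by Schur's lemma. The set
$$G_{il}=\{g\in\F_r\ |\ \theta\rho_i(g)=\rho_l(g)\theta\}$$
is a proper subgroup containing $H$, and the pair is counted by $\Psi(\langle H,x\rangle)$ exactly when $x\in G_{il}$.

Let $y_1,\dots,y_c$ complete a basis of $H$ to a basis of $\F_r$, and consider the $2^c$ products $y_1^{e_1}\cdots y_c^{e_c}$ with $e_j\in\{0,1\}$. Given $i<l$, let $j$ be the last index with $y_j\notin G_{il}$. Two products that differ only in $e_j$ have the form $uv$ and $uy_jv$ with $v\in G_{il}$, so they cannot both lie in $G_{il}$. Thus each $G_{il}$ contains at most half of the products. By averaging, some product $x$ lies in $G_{il}$ for at most half of the pairs. It is not the empty product, so $x\in\Pm(H)$ by Lemma \ref{prim}(b).
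\end{proof}

\begin{theorem}\label{main}
Let $K$ be algebraically closed, let $n\geq2$, and let $\rho:\F_r\to\GL(n,K)$ be completely reducible. Then some free factor of $\F_r$ of rank at most $1250\log_2n$ is full for $\rho$.
\end{theorem}

\begin{proof}
Put $\ell=\log_2n\geq1$. If $r\leq1250\ell$, take $\F_r$ itself. Assume $r>1250\ell$.

Start with the trivial subgroup, and enlarge it by Lemma \ref{potential} as long as $\Phi>0$. After $j$ steps the rank is $j$ and $\Phi<n^2e^{-j/432}$. If $\Phi$ is still positive, then \eqref{range} gives $j<1728\ln n<1198\ell$. The corank then exceeds $29\ell$, so the next step can be taken. We therefore reach $\Phi=0$ at rank at most $1199\ell$.

At this stage $\Psi<n^2/2$. Enlarging the subgroup preserves $\Phi=0$, so at most $2\ell$ applications of Lemma \ref{pairs} give $\Psi=0$. The rank never exceeds $1201\ell$, so every factor that occurs is proper. The last one is full.
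\end{proof}

\section{Outer Automorphisms}

The group $\ot(\F_r)$ acts on $\C[\X_r]$ and permutes the functions $t_w$. Those with $w$ primitive form one orbit.

\begin{theorem}\label{coordinates}
Suppose $r>1250\log_2(2n)$. Then the functions $t_w$ with $w$ primitive separate the points of $\X_r$. Their differentials span the cotangent space at every irreducible representation.
\end{theorem}

\begin{proof}
Let $\rho$ and $\rho'$ be completely reducible, with equal traces on primitive elements. By Theorem \ref{main}, some proper free factor $H$ is full for $\rho\oplus\rho'$. Choose $x\in\Pm(H)$. The coset $xH$ consists of primitive elements, and its image spans $A_{\rho\oplus\rho'}(\F_r)$. The linear form $(a,a')\mapsto\tr\,a-\tr\,a'$ vanishes on this image, hence on the whole algebra. So $\rho$ and $\rho'$ have the same character.

Now let $\rho$ be irreducible, and let $H$ be a proper free factor that is full for $\rho$. Let $u$ be a cocycle whose class is annihilated by $dt_w$ for every primitive $w$. Then $\tilde\rho=(1+\varepsilon u)\rho$ is a representation over $\C[\varepsilon]/(\varepsilon^2)$. Let $B$ be the $\C$-span of $\tilde\rho(H)$. It maps onto $M_n(\C)$, and the kernel is a sub-bimodule of $\varepsilon M_n(\C)$. So the kernel is either zero or all of $\varepsilon M_n(\C)$.

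For $x\in\Pm(H)$, the non-zero form $a+\varepsilon b\mapsto\tr\,b$ vanishes on $\tilde\rho(x)B$. Hence the kernel is zero, and $B$ is the graph of a derivation of $M_n(\C)$. Such a derivation is inner, so after subtracting a coboundary we may assume $u|_H=0$. Then $\tr(u(x)\rho(x)\rho(h))=0$ for all $x\in\Pm(H)$ and $h\in H$. As $H$ is full, $u$ vanishes on $\Pm(H)$, and so $u=0$ by Lemma \ref{prim}(c).
\end{proof}

Since $\C[\X_r\times\X_r]$ is Noetherian, finitely many primitive traces already separate points.

\begin{corollary}
Let $\rho:\F_r\to\SL(n,\C)$ be any representation, with $r>1250\log_2(2n)$. Then the traces of primitive elements generate the trace field of $\rho$. If every primitive element has unipotent image, then $\rho(\F_r)$ is unipotent.
\end{corollary}

\begin{proof}
We may replace $\rho$ by its semi-simplification. If an automorphism $\sigma$ of $\C$ fixes the primitive traces, then $\rho$ and $\sigma\circ\rho$ have the same character by Theorem \ref{coordinates}. This proves the first claim. For the second, compare $\rho$ with the trivial representation.
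\end{proof}

The second claim is the question of Platonov and Potapchik \cite{PP}, in this range of $r$ and $n$.

\section{Sharpness}

\begin{prop}\label{sharp1}
\begin{enumerate}
\item[(a)] If $n=2^m$ and $r\geq2m$, there is an irreducible representation $\F_r\to\GL(n,\C)$ that is reducible on every subgroup with fewer than $2\log_2n$ generators.
\item[(b)] If $2\leq r\leq\log_2n$, the primitive traces do not separate the points of $\X_r$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ act on each factor of $(\C^2)^{\otimes m}$, and map $\F_r$ onto the group generated by these $2m$ operators. This group spans $M_n(\C)$, and modulo scalars it is $(\Z/2)^{2m}$. A subgroup with $j$ generators therefore spans an algebra of dimension at most $2^j$.

(b) Let $\rho$ be the regular representation of $H_1(\F_r;\Z/2)$, viewed as a representation of $\F_r$. Let $\chi:\F_r\to\C^*$ send the first generator $x_1$ to $\sqrt{-1}$ and the others to $1$. Since $r\geq2$, both $\rho$ and $\chi\otimes\rho$ have determinant one. A primitive element is non-zero in $H_1(\F_r;\Z/2)$, so it has trace zero in both. The two traces of $x_1^2$ are $2^r$ and $-2^r$. Now add $n-2^r$ trivial summands to each.
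\end{proof}

\chapter{Defining Relations}

In this chapter $\Gamma$ is an arbitrary group, and a \emph{character} is the trace of a representation into $\SL(n,\C)$. The same proofs apply to $\GL(n,\C)$. Put $q=\lceil2\log_2n\rceil$.

\section{Full Subgroups}

If we ask only for a full subgroup, and not for a free factor, then averaging gives a much better constant. The argument is in the spirit of \cite{AR}.

\begin{lemma}\label{generate}
If $\rho:\Gamma\to\GL(n,\C)$ is completely reducible, then some subgroup generated by $q$ elements is full for $\rho$.
\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\rho(\Gamma)$ is reductive, so it has a Zariski dense compact subgroup $U$. We may assume $U\subset\mathrm{U}(n)$. The groups $\rho(\Gamma)$, $G$ and $U$ span the same algebra $A$. Let $U$ act on $M_n(\C)$ by conjugation, and let $E$ be the orthogonal complement of the commutant of $U$.

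Let $E'\subset E$ be any subspace, with orthogonal projection $P$. For $g\in U$, the operator $Q_g=\frac14(2+g+g^{-1})$ on $E$ is positive semi-definite, and it is the identity on the vectors fixed by $g$. So the vectors of $E'$ fixed by $g$ form a space of dimension at most $\tr(PQ_g)$. Since $E$ has no non-zero $U$-fixed vector, the Haar average of $\tr(PQ_g)$ is $\frac12\dim E'$. Hence for some $g$ this fixed space has dimension at most $\frac12\dim E'$.

As $\dim E<n^2\leq2^q$, repeating this gives $g_1,\dots,g_q\in U$ with the same commutant as $U$. By the double commutant theorem they generate the algebra $A$. Generating $A$ is a Zariski open condition on $G^{\times q}$, and $\rho(\Gamma)^{\times q}$ is Zariski dense there. So some $q$ elements of $\rho(\Gamma)$ generate $A$.
\end{proof}

\section{Reconstruction}

\begin{theorem}\label{local}
A function $f:\Gamma\to\C$ is a character if and only if its restriction to every subgroup generated by $\lceil2\log_2n\rceil+2$ elements is a character.
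\end{theorem}

\begin{proof}
Only sufficiency needs proof. For each subgroup $L$ generated by $q+2$ elements, let $\rho_L$ be a completely reducible representation with character $f|_L$. Let $D(L)\leq n^2$ be the rank of the matrix $(f(gh))_{g,h\in L}$. If $H\leq L$, the corresponding rank $D(H)$ is the rank of the trace form on $A_{\rho_L}(H)$. This form is non-degenerate on $A_{\rho_L}(L)$. Thus $D(H)\leq D(L)$, with equality if and only if $H$ is full for $\rho_L$.

Among the subgroups generated by $q$ elements, choose $H$ with $D(H)$ maximal, and put $A=A_{\rho_H}(H)$. Let $g_1,g_2\in\Gamma$ and $L=\langle H,g_1,g_2\rangle$. By Lemma \ref{generate}, $L$ has a subgroup $H'$ generated by $q$ elements with $D(H')=D(L)$. Maximality gives $D(H)=D(L)$, so $H$ is full for $\rho_L$. In particular $\rho_L|_H$ is completely reducible with character $f|_H$. After conjugating we may assume $\rho_L|_H=\rho_H$, and then $\rho_L(L)\subset A$.

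For $g\in L$, the matrix $\rho_L(g)$ is an element $a\in A$ satisfying
$$\tr(a\,\rho_H(h))=f(gh)\qquad\text{for all }h\in H.$$
By non-degeneracy these equations have at most one solution in $A$, and they do not involve $L$. Hence they define $\rho(g)=a$ for every $g\in\Gamma$. The map $\rho$ agrees with $\rho_L$ on each $L=\langle H,g_1,g_2\rangle$. So it is a homomorphism into $\SL(n,\C)$ with character $f$.
\end{proof}

By a \emph{trace relation of rank $k$} we mean a polynomial relation among the functions $t_w$, $w\in\F_k$, on $\X_k$.

\begin{corollary}\label{equations}
Let $k=\lceil2\log_2n\rceil+2$. A function $f:\Gamma\to\C$ is a character if and only if $f\circ\varphi$ satisfies the trace relations of rank $k$ for every homomorphism $\varphi:\F_k\to\Gamma$. In particular, these relations cut out the points of $\X_r$ for every $r$.
\end{corollary}

\begin{proof}
Necessity is clear. Suppose that $f\circ\varphi$ satisfies the relations. Since traces generate $\C[\X_k]$, it is the character of a completely reducible representation $\rho$ of $\F_k$. For $g\in\ker\varphi$ we have $\tr((\rho(g)-1)\rho(h))=0$ for all $h\in\F_k$, so $\rho(g)=1$. Thus $f$ is a character on $\varphi(\F_k)$, and Theorem \ref{local} applies.
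\end{proof}

\begin{prop}\label{sharp2}
If $2\leq k\leq\log_2(n+1)$, there is a function on $(\Z/2)^{k+1}$ that is not a character but restricts to a character on every subgroup generated by $k$ elements.
\end{prop}

\begin{proof}
Put $f(g)=n$ at the identity and $f(g)=n-2^k$ elsewhere. On a subgroup of order $2^j$ with $j\leq k$, this is $2^{k-j}$ times the regular character plus $n-2^k$ times the trivial character. As $n-2^k\geq-1$, it is the trace of a representation of degree $n$. In that representation each non-identity element has $2^{k-1}$ eigenvalues equal to $-1$, so its determinant is one. On the whole group, however, every non-trivial irreducible character occurs in $f$ with multiplicity $\frac12$.
\end{proof}

\subsubsection{Comment 1}
Take $k=2$ and $n=3$, and pull this function back to $\F_3$. It satisfies the rank two relations of \cite{L1} on every pair of elements, yet it is not a character. So Luo's two-generator theorem already fails for $\SL(3,\C)$.

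\subsubsection{Comment 2}
For $n\geq3$, the least number of generators that can be used in Theorem \ref{local} is greater than $\log_2(n+1)$ and at most $\lceil2\log_2n\rceil+2$. We do not know its exact value. We also do not know whether Theorems \ref{main} and \ref{coordinates} hold for surface groups, with subsurfaces and simple closed curves in place of free factors and primitive elements. Our proof does not carry over, because simple loops lack the closure property in Lemma \ref{prim}(a).

\end{document}
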